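\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\FL}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\CL}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\sat}{sat}

\title{Saturation of Berge Paths: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-uniform hypergraph is Berge-$P_m$-saturated if it has no Berge path on $m$ vertices but acquires one whenever an edge is added. For $m\geq 10$ and $k\geq 3$, $k\neq 5$, English, Graber, Kirkpatrick, Methuku and Sullivan found the least size of a nontrivial linear tree with this property, and deduced the saturation number of Berge-$P_m$ up to an additive error of three. We give a short, self-contained proof of both results. The minimality of the trees follows from one branching lemma and one induction, common to all these uniformities.
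\end{abstract}

\section{Introduction}

A graph is \emph{$F$-saturated} if it is maximal among the $F$-free graphs on its vertex set. The least number of edges in such a graph on $n$ vertices is the \emph{saturation number} $\sat(n,F)$, whose study goes back to Erd\H{o}s, Hajnal and Moon \cite{EHM}. K\'aszonyi and Tuza \cite{KT} determined it for the path $P_m$ on $m$ vertices, by filling the vertex set with as many saturated trees as possible.

Following Gerbner and Palmer \cite{GP}, a \emph{Berge-$F$} is a hypergraph obtained by enlarging the edges of $F$ to distinct hyperedges. Thus a Berge-$P_{\ell+1}$, which we simply call a \emph{path of length $\ell$}, is given by a sequence $v_0,e_1,v_1,\dots,e_\ell,v_\ell$ of distinct vertices and edges with $v_{i-1},v_i\in e_i$. We write $\sat_k(n,\text{Berge-}F)$ for the least number of edges in a maximal Berge-$F$-free $k$-uniform hypergraph on $n$ vertices. This parameter was introduced by English, Graber, Kirkpatrick, Methuku and Sullivan \cite{EGKMS}. Austhof and English \cite{AE} determined it for stars. It was shown to be $O(n)$ for $3\le k\leq 5$ by English, Gerbner, Methuku and Tait \cite{EGMT}, and recently for every $k$ by Xie \cite{X}.

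The main result of \cite{EGKMS} concerns paths. A \emph{linear tree} is a hypergraph whose vertex--edge incidence graph is a tree. Let $a^{(k)}_m$ be the least number of edges in a $k$-uniform Berge-$P_m$-saturated linear tree with more than one edge.

\begin{theorem}[\cite{EGKMS}]\label{thm:main}
Let $k\geq 3$, $k\neq 5$, $m\geq 10$ and $n\geq (k-1)a^{(k)}_m+k-1$. Then
\[
\frac{1}{k-1}\left(n-\FL{\frac{n-k+2}{(k-1)a^{(k)}_m+1}}-k+2\right)\leq \sat_k(n,\text{Berge-}P_m)\leq\CL{\frac{1}{k-1}\left(n-\FL{\frac{n}{(k-1)a^{(k)}_m+1}}\right)}.
\]
\end{theorem}

We prove this theorem together with the explicit values of $a^{(k)}_m$ found in \cite{EGKMS}, which are stated in Theorem~\ref{thm:values}. No outside result is used.

Most of the work in \cite{EGKMS} goes into the lower bound on $a^{(k)}_m$. There a branch of the tree is measured by its height, and the argument splits according to the uniformity and to whether the branch lies on a path of length $m-2$. We measure a branch by the height it is \emph{allowed} to have. Branches that fall short of this height then need no separate theory, and the step that drives the induction also applies at the center of the tree. Two lemmas and one theorem replace the fifteen statements of \cite[Section~4]{EGKMS}. For the upper bound, we prove that the trees are saturated from one list of rerouting rules, in a form that also covers the edge absorbing leftover vertices.

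Several ingredients come from \cite{EGKMS}: the reduction to trees in Section~\ref{sec:paths}, the constructions in Section~\ref{sec:upper}, the idea of rerouting a longest path through a branching point, and the non-edges tested in Lemma~\ref{lem:branching} and in the last case of Lemma~\ref{lem:counting}. We also fill in two points of the arXiv version of that paper, whose numbering we follow. Saturation for $k=3,4$ is only sketched there. Moreover, the final comparison in the proof of its Theorem~4.15 fails for small $k$: when $k=6$ and $m=12$, its situation~(i) gives $18$ edges where $24$ are needed.

Throughout, $k\geq3$, $k\neq5$, $m\geq10$, and
\[
L=m-2\geq 8,\qquad \alpha=\FL{L/2},\qquad \beta=\CL{L/2}.
\]
A path of length $L+1$ is \emph{long}, and \emph{saturated} means Berge-$P_m$-saturated. We write $|H|$ for the number of edges of $H$. A \emph{non-edge} is a $k$-set that is not an edge. A vertex of degree one is \emph{pendant}, and an edge with exactly one non-pendant vertex is a \emph{leaf}.

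\section{Saturation Numbers for Berge Paths}\label{sec:paths}

\subsection{A Lower Bound in Terms of $a^{(k)}_m$}

\begin{lemma}\label{lem:reduction}
The lower bound in Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
Let $H$ be saturated on $n$ vertices and put $N=(k-1)a^{(k)}_m+1$. Let $\tau$ be the number of components that are linear trees, including isolated vertices and isolated edges. Counting edges of the incidence graph gives $(k-1)|H|\geq n-\tau$. So it suffices to prove $\tau\leq M+k-2$, where $M=\FL{(n-k+2)/N}\geq1$.

Let $q$ of the tree components have more than one edge. Each is saturated, so it has at least $N$ vertices. The union $U$ of the other tree components contains no non-edge, since adding one would create only paths of length at most three. Hence $U$ is a single edge or consists of at most $k-1$ isolated vertices.

If $U$ has fewer than $k-2$ vertices, then $\tau\leq\FL{n/N}+k-3\leq M+k-2$. If $U$ is an edge or has exactly $k-2$ vertices, then $q\leq M$ and $\tau\leq M+k-2$. If $U$ consists of $k-1$ isolated vertices, then $H$ has no leaf. Otherwise, add the non-edge formed by $U$ and the non-pendant vertex of a leaf. The resulting long path ends with the new edge and avoids that leaf, so the leaf can replace the new edge, a contradiction. Thus $q=0$ and $\tau=k-1\leq M+k-2$.
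\end{proof}

\subsection{The Values of $a^{(k)}_m$}

\begin{theorem}[\cite{EGKMS}]\label{thm:values}
If $m=4j+r$ with $1\leq r\leq4$, then $a^{(3)}_m=(3+r)2^j-5$. If $m=6j+r$ with $0\leq r\leq5$, then $a^{(4)}_m=(6+r)2^j-8$. If $k\geq6$, then
\[
a^{(k)}_m=\begin{cases}
15\cdot2^{j-2}-6&\text{if }m=4j,\\
9\cdot2^{j-1}-6&\text{if }m=4j+1,\\
5\cdot2^{j}-6&\text{if }m=4j+2,\\
13\cdot2^{j-1}-6&\text{if }m=4j+3.
\end{cases}
\]
\end{theorem}

We work with these numbers in recursive form. Let $p=3$ if $k=4$, and $p=2$ otherwise. Put $b_1=1$, $b_2=2$, and also $b_3=3$ if $k\geq4$. The remaining terms are given by $b_s=2b_{s-p}+p$. Define
\[
A_m=\begin{cases}
b_{\alpha+1}+b_\beta-1&\text{if }k=3,\\
3b_\alpha&\text{if }k\geq6\text{ and }4\mid m,\\
b_{\alpha+1}+b_{\beta+1}-2&\text{otherwise.}
\end{cases}
\]
The first values are as follows.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
&$b_1,b_2,b_3,\dots$&$A_{10},A_{11},A_{12},\dots$\\
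\hline
$k=3$&$1,2,4,6,10,14,22,30$&$15,19,23,27,35,43$\\
$k=4$&$1,2,3,5,7,9,13,17$&$12,14,16,20,24,28$\\
$k\geq6$&$1,2,3,6,8,14,18,30$&$14,20,24,30,34,46$\\
\hline
\end{tabular}
\end{center}
The recursion gives, by induction,
\begin{equation}\label{eq:ratio}
b_{s-1}<b_s\leq2b_{s-1}\quad(s\geq2),\qquad b_s<2b_{s-1}\quad(s\geq5),
\end{equation}
and, for $k\geq6$ and $s\geq4$,
\begin{equation}\label{eq:parity}
b_{s+1}\leq\tfrac32b_s\quad(s\text{ even}),\qquad b_{s+1}\geq\tfrac32b_s+2\quad(s\text{ odd}).
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:values}]
Observation~\ref{obs:size} and Lemma~\ref{lem:good} give $a^{(k)}_m\leq A_m$, and Theorem~\ref{thm:count} gives the reverse inequality. For $s\ge2$, the number $b_s+p$ doubles when $s$ increases by $p$. So $A_m+5$ (for $k=3$), $A_m+8$ (for $k=4$) and $A_m+6$ (for $k\geq6$) double when $m$ increases by $2p$, and the table yields the formulas of Theorem~\ref{thm:values}. Theorem~\ref{thm:main} now follows from Lemmas~\ref{lem:reduction} and~\ref{lem:H}.
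\end{proof}

\section{Constructions for the Upper Bound}\label{sec:upper}

\subsection{Constructing $T_m$}

A \emph{chain} is a sequence of edges in which consecutive edges share one vertex and other pairs are disjoint. To \emph{attach two copies} of a rooted tree to an edge, we identify their roots with pendant vertices of that edge. We use two different vertices if $k\leq4$, and then call the edge a \emph{fork}. We use the same vertex if $k\geq6$, and then call that vertex a \emph{fork}.

\begin{construction}
If $s\leq2$, or if $s=3$ and $k\geq4$, let $B_s$ be a chain of $s$ edges. Otherwise let $B_s$ be a chain of $p$ edges with two copies of $B_{s-p}$ attached to its last edge. The root of $B_s$ is a pendant vertex of the first edge.

If $k\geq6$ and $4\mid m$, let $T_m$ consist of three copies of $B_\alpha$ with a common root. This root is the \emph{core} of $T_m$, and counts as a fork. In all other cases the \emph{core} is a chain of $\kappa$ edges, where $\kappa=k$ if $k\leq4$ and $\kappa=2$ if $k\geq6$. Write $L-\kappa=\sigma+\sigma'$ with $|\sigma-\sigma'|\leq1$. Form $T_m$ by attaching two copies of $B_\sigma$ to the first edge of the core and two copies of $B_{\sigma'}$ to the last.
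\end{construction}

The recursion for $b_s$ immediately gives the following.

\begin{observation}\label{obs:size}
We have $|B_s|=b_s$ and $|T_m|=A_m$.
\end{observation}

\subsection{The Saturation of $T_m$}

Two vertices form a \emph{good pair} if they start two paths of total length at least $L$ whose sequences have no common term. Adding a non-edge that contains a good pair creates a long path.

A \emph{variant} of $T_m$ is obtained by adding any number of new leaves at the non-pendant vertex of a leaf, and then deleting any pendant vertices, provided every edge keeps at least three vertices.

\begin{lemma}\label{lem:good}
In any variant of $T_m$, the longest paths have length $L$ and every set of $k$ vertices contains a good pair. In particular, $T_m$ is saturated.
\end{lemma}

\begin{proof}
In each copy of $B_s$, the path from the root to any leaf has $s$ edges, and the first assertion follows. Let $f$ be a set of at least two vertices containing no good pair. We show that $|f|<k$.

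If a longest path uses an edge $e$ and has $y\in e$ but not $x\in e$ in its sequence, then $x,y$ is good: cut the path between $e$ and $y$, and let $e$ end at $x$. In particular, any two vertices of a fork edge form a good pair.

For $x$ outside the core, let $e_x$ be the last edge on the path from the core to $x$. Let $s_x$ be the number of edges from $e_x$ outward to a leaf, inclusive. Suppose that $x,y\in f$, that neither of $e_x,e_y$ lies on the path from the core to the other vertex, and that $s_x\leq s_y$. On the far side of the core from $x$ there is an attached copy not containing $e_y$. The path from a leaf of that copy to $x$ has length $L-s_x+1$. It is disjoint from an outward path of length at least $s_y-1$ starting at $y$. So $x,y$ is good, a contradiction.

Hence the edges $e_x$ with $x\in f$ all lie on one path from the core to a leaf. Extend it backward across the core to a longest path
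\begin{equation}\label{eq:Q}
Q=\dots,v_{-1},e_0,v_0,e_1,v_1,\dots,e_h,v_h,
\end{equation}
indexed so that the first fork of the core on $Q$ is $e_0$ if $k\leq4$, and $v_0$ if $k\geq6$. The subsequent forks are the edges $e_j$ with $p\mid j$ and $j\leq h-1$ if $k\leq4$, and the vertices $v_j$ with $j$ even and $j\leq h-2$ if $k\geq6$. When $k\leq4$, the set $f$ has at most one vertex in $e_0$, so we may choose $v_{-1}\notin f$. Define \emph{blocks} $V_i=e_i\setminus\{v_{i-1}\}$. Then $f\subseteq V_0\cup\dots\cup V_h$, and $f\cap V_0\subseteq\{v_0\}$ if $k\geq6$.

Let $x\in V_i$ and $y\in V_l$ be distinct, with $0\leq i\leq l$. Following $Q$ from its start to $x$ uses $L-h+i$ edges. So $x,y$ is good if $y$ starts a disjoint path of length at least $h-i$. This happens in each of the following cases.
\begin{enumerate}[label=(R\arabic*)]
\item $y=v_i$, or $l=i+1$ and $y\neq v_l$. Go forward from $y$ along $Q$.
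\item $l=h$. Go backward from $y$ through $e_h,\dots,e_{i+1}$ and stop at a third vertex of $e_{i+1}$. If $i=h$, use the path of length zero.
\item $k\leq4$, and $p\mid j$, $i<j\leq l<h$, $i+l\geq2j-1$. Go backward from $y$ through $e_j$ and out along an unused copy of $B_{h-j}$. This takes $(l-j+1)+(h-j)$ edges.
\item $k\geq6$, and $j>0$ is even, $i\leq j<l<h$, $x\neq v_j$, $i+l\geq2j$. Go backward from $y$ to $v_j$ and out along the other copy of $B_{h-j}$. This takes $(l-j)+(h-j)$ edges.
\end{enumerate}
By (R2), $f$ misses $V_h$. By (R1), $f$ has at most $k-2$ vertices in each block, and if $f$ meets $V_i$ then $f\cap V_{i+1}\subseteq\{v_{i+1}\}$. We now apply (R3) or (R4) with the least admissible $j$. The vertices of $f$ \emph{after} $V_i$ are those in blocks of larger index.

Let $k=3$. If $f$ meets $V_i$, then it has no vertex after $V_i$ when $i$ is odd, and none after $V_{i+2}$ when $i$ is even. Hence $|f|\leq2$.

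Let $k=4$. If $f$ meets $V_i$, then it has no vertex after $V_i$, $V_{i+2}$ or $V_{i+4}$, according as $i\equiv2$, $1$ or $0\pmod3$. A fork block contains at most one vertex of $f$. So when $i\equiv1$ there is at most one vertex after $V_i$, and $|f|\leq3$ unless the first block met is a fork block $V_i$. In that case consider the next block met. If it is $V_{i+1}$ or $V_{i+3}$, it contributes one vertex and at most one more follows. If it is $V_{i+2}$ or $V_{i+4}$, it contributes at most two and none follows. Again $|f|\leq3$.

Let $k\geq6$. If $f$ meets $V_i$ with $i$ odd, the only possible vertex after $V_i$ is $v_{i+1}$. If $f$ meets $V_i\setminus\{v_i\}$ with $i$ even, there is none. So $|f|\leq k-1$ unless $f$ begins with $v_i$ for an even $i$. The rest of $f$ then lies in $V_{i+1}\cup V_{i+2}\cup V_{i+3}$. It either lies in one block, or equals $\{v_{i+1},v_{i+2}\}$ or $\{v_{i+2},v_{i+3}\}$. Again $|f|\leq k-1$.
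\end{proof}

\subsection{Using $T_m$ to Construct $H_{n,m}$}

\begin{construction}
Let $N=(k-1)A_m+1$ and $n\geq N$. Write $n=qN+(k-1)u+r$, where $q=\FL{n/N}$ and $0\leq r\leq k-2$. Take $q$ disjoint copies of $T_m$, and add $u$ leaves to one of them to obtain a variant $T$. If $r=0$, this is $H_{n,m}$.

If $r>0$, index a longest path of $T$ as in \eqref{eq:Q} and let $X$ be a set of $r$ new vertices. Let $S=\{v_1\}$ if $k=3$. If $k\geq4$, let $S$ consist of $k-1-r$ of the $k-2$ pendant vertices of $e_2$. Complete $H_{n,m}$ by adding the edge $e'=\{v_0\}\cup X\cup S$.
\end{construction}

\begin{lemma}\label{lem:H}
The hypergraph $H_{n,m}$ is saturated, and has $n$ vertices and $\CL{\frac{n-q}{k-1}}$ edges.
\end{lemma}

\begin{proof}
The counts are immediate. Each component contains a path of length $L$. From any vertex we can walk to that path and follow its longer half, obtaining a path of length at least $L/2$. So any two vertices in different components form a good pair. By Lemma~\ref{lem:good}, it remains to show that $T+e'$ is saturated.

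Let $\Gamma=\{e_1,e'\}$ and $w=v_1$ if $k=3$, and let $\Gamma=\{e_1,e_2,e'\}$ and $w=v_2$ otherwise. The edges of $\Gamma$ meet the other edges only in $v_0$ and $w$. All paths from $v_0$ to $w$ within $\Gamma$ have the same length; for $k\geq4$ this is because $e_1\cap e'=\{v_0\}$. So a path through $e'$ that leaves $\Gamma$ at both ends has the same length as a path of $T$. Any other path through $e'$ has length at most $3+L/2\leq L$. Thus there is no long path.

Now let $f$ be a non-edge of $T+e'$. If $f$ misses $X$, apply Lemma~\ref{lem:good} to $T$. If $f$ misses $e_1\setminus\{v_0\}$, choose $z\in S$ and replace $e_1$ in $T$ by the subset $\{v_0,z\}\cup X$ of $e'$. The result is a variant of $T_m$ containing $f$, so Lemma~\ref{lem:good} applies again. Otherwise $f$ contains some $x\in X$ and some $y\in e_1\setminus\{v_0\}$. This pair is good: follow $Q$ to $v_0$ and then $e'$ to $x$, and go forward along $Q$ from $y$.
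\end{proof}

\section{The Lower Bound on $a^{(k)}_m$}\label{sec:lower}

In this section $T$ is a saturated linear tree with more than one edge. For $v\in e$, the \emph{branch} $(v,e)$ consists of all edges on paths that begin with $v,e$. It has \emph{root} $v$ and \emph{top edge} $e$, and its \emph{height} is the greatest length of such a path. Its \emph{children} are the branches $(v',e')$ with $v'\in e\setminus\{v\}$ and $e'\neq e$. A branch \emph{hangs} from a set $W$ of edges if its root lies in an edge of $W$ and its top edge is not in $W$.

\subsection{The Branching Lemma}

\begin{lemma}\label{lem:branching}
Let $W=\{e_1,\dots,e_w\}$ be the edges of a path in $T$, in order, where $w\in\{2,3\}$. Let $d>w$, and suppose that every branch hanging from $W$ has height at most $L-d$. Call a vertex an \emph{exit} if a branch of height at least $d-w$ hangs from $W$ at that vertex.
\begin{enumerate}[label=(\alph*)]
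\item There are at least two exits.
\item If $w=2$ and $k=3$, then for all $u\in e_1\setminus e_2$ and $u'\in e_2\setminus e_1$ there is an exit outside $\{u,u'\}$.
\item If $w=3$, then either $e_2$ contains an exit or there are at least $k-1$ exits.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a non-edge $f\subseteq e_1\cup\dots\cup e_w$. A path that enters a hanging branch cannot return. So the resulting long path consists of a middle part in $W\cup\{f\}$, which uses $f$, and two tails in hanging branches. Each tail has length at least $(L+1)-(w+1)-(L-d)=d-w>0$. Hence the middle part joins two exits, which proves (a). Since $T$ has no long path, the middle part is longer than the path in $T$ between these exits.

If (b) fails, take $f=\{u,v,u'\}$, where $e_1\cap e_2=\{v\}$. The middle part joins $u$ to $u'$, so it has three edges and two inner vertices. Each inner vertex lies in two of $e_1,e_2,f$, but only $v$ is available.

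If (c) fails, take $f$ to consist of $k$ non-exits among the $2k-2$ vertices of $(e_1\cup e_3)\setminus e_2$. The ends of the middle part lie in neither $f$ nor $e_2$, so its end edges are $e_1$ and $e_3$. As $f\cap e_2=\emptyset$, the middle part is $e_1,f,e_3$, which is no longer than $e_1,e_2,e_3$.
\end{proof}

\subsection{The Counting Lemma}

For $s\leq\beta$, an \emph{$s$-branch} is a branch of height at most $s$ such that every other branch with the same root has height at most $L-s$. Since $s-1\leq L-s$, the children of an $s$-branch are $(s-1)$-branches. They have height at most $\beta-1\leq L-5$.

Call a branch \emph{large} if its height is at least $3$ when $k=3$, and at least $2$ when $k\geq4$. Let $y(B)$ be the number of distinct roots of large children of $B$. For $k\geq6$, put $c_s=\min\{b_{s+1},\frac32b_s\}-1$. Note that in all uniformities
\begin{equation}\label{eq:two}
1+2b_{s-1}\geq b_{s+1}-1\qquad(s\geq4).
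\end{equation}

\begin{lemma}\label{lem:counting}
Let $B=(v,e)$ be a large $s$-branch.
\begin{enumerate}[label=(\roman*)]
\item We have $|B|\geq b_s$.
\item Let $s\geq4$, let $B'$ be another branch with root $v$, and suppose that no third branch with root $v$ is large. If $y(B')\leq1$, then $|B|\geq b_{s+1}-1$. If $y(B')=2$ and $k\geq6$, then $|B|\geq c_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $s$. Let $e'$ be the top edge of a highest child of $B$.

\medskip\noindent\textbf{Part (ii).}
If $B$ has two large children, we are done by \eqref{eq:two}, so suppose it has at most one. Let $g$ be the top edge of $B'$ and put $y=y(B')$. The children of $B'$ have height at most $L-s-1\leq L-5$. So Lemma~\ref{lem:branching} applies with $d=5$ to $g,e$ if $k=3$, and to $g,e,e'$ if $k\geq4$. In both cases the exits are the roots of the large hanging branches.

If $k=3$, then $v$ is not an exit and each of $g,e$ has at most one, contrary to Lemma~\ref{lem:branching}(b). If $k\geq4$, then $e$ has no exit and $g$ has $y$, so $e'$ has at least $k-1-y$. Therefore
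\[
|B|\geq2+(k-1-y)b_{s-2}.
\]
For $y\leq1$ this is at least $b_{s+1}-1$, by the recursion and \eqref{eq:ratio}. For $y=2$ and $k\geq6$ it is at least $2+3b_{s-2}=\frac32b_s-1$.

\medskip\noindent\textbf{Part (i) for $s\geq5$.}
Apply Lemma~\ref{lem:branching}(a) to $e,e'$ with $d=5$. There is an exit other than $v$, so $B$ has a large child. If it has two, then $|B|\geq1+2b_{s-1}\geq b_s$. If it has only one, say with root $v'$, then $y((v',e))\leq1$. By (ii) for $s-1$, that child has at least $b_s-1$ edges.

\medskip\noindent\textbf{Part (i) for $s\leq4$.}
The case $s\leq2$ is trivial. Otherwise let $v_0,e_1,v_1,e_2,\dots$ be a longest path in $B$ starting at $v_0=v$. We use Lemma~\ref{lem:branching} with $d=s$.

Let $s=3$. Part (a), applied to $e_1,e_2$, shows that every $3$-branch of height at least two has at least three edges. If $k=3$, then $B$ has height three, and part (b) with $\{u,u'\}=\{v_0,v_2\}$ gives a fourth edge.

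Let $s=4$. By part (a), a branch of height at least two hangs from $\{e_1,e_2\}$ at a vertex other than $v_0$. If it is a child of $B$, then $B$ has two children of height at least two, and $|B|\geq7$. So we may assume that our path has four edges. If $k=3$, part (b) gives two more edges. If $k\geq4$, part (c), applied to $e_1,e_2,e_3$, gives a fifth edge $\ell$.

It remains to exclude $|B|=5$ when $k\geq6$. There are then at most three exits, so $\ell$ is a leaf attached at some $z\in e_2$. Add a non-edge $f$ inside $B$. The long path cannot lie within the six edges of $B+f$, and has at most $L-4$ other edges. So it contains a path $R$ in $B+f$ that starts at $v_0$, uses $f$, and has length at least five.

If $z\in\{v_1,v_2\}$, take $f=\{v_0,v_1\}\cup(e_3\setminus\{v_2,v_3\})$. The leaves $\ell$ and $e_4$ can only come last in $R$, so $R$ begins with $e_1,e_2,e_3,f$ in some order. In $R$, the edge $e_1$ must join $v_0$ to $v_1$, and $e_2$ must join $v_1$ to $v_2$. This forces the order just written, and then neither leaf can follow $f$. If $z\notin\{v_1,v_2\}$, let $f$ consist of $\ell\setminus\{z\}$ and a pendant vertex of $e_2$. Then $R$ begins with $e_1,e_2$ and can continue only with $f$ and $\ell$. Both cases are impossible.
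\end{proof}

\subsection{The Center and the Final Count}

\begin{theorem}\label{thm:count}
Every saturated linear tree $T$ with more than one edge satisfies $|T|\geq A_m$.
\end{theorem}

\begin{proof}
Add a non-edge inside two adjacent edges. The two tails of the resulting long path have total length at least $L-2$, and lie on a common path of $T$. So a longest path of $T$ has length between $L-2\geq6$ and $L$. Let $v$ split such a path as evenly as possible. The branches with root $v$ are then a large $\beta$-branch and some $\alpha$-branches, at least one of which is large. Call any vertex with this property \emph{central}.

If three branches at a central vertex are large, then
\begin{equation}\label{eq:three}
|T|\geq2b_\alpha+b_\beta.
\end{equation}
Otherwise exactly two are large, an $s$-branch $B$ and an $s'$-branch $B'$, where $\{s,s'\}=\{\alpha,\beta\}$ and $y(B)\geq y(B')$. If $y(B)\leq1$, apply Lemma~\ref{lem:counting}(ii) to both. If $y(B')\geq2$, apply \eqref{eq:two} to both. Either way $|T|\geq b_{\alpha+1}+b_{\beta+1}-2$, which is at least $A_m$ by \eqref{eq:ratio} and \eqref{eq:parity}. In the remaining case we call the vertex \emph{unbalanced}, and have
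\begin{equation}\label{eq:unbalanced}
y(B)\geq2,\qquad y(B')\leq1,\qquad |T|\geq1+y(B)\,b_{s-1}+b_{s'}.
\end{equation}

\medskip\noindent\textbf{Case 1.} $k\leq4$.

Both \eqref{eq:three} and \eqref{eq:unbalanced} give $|T|\geq M_m$, where $M_m$ is the smaller of $1+2b_{\alpha-1}+b_\beta$ and $1+2b_{\beta-1}+b_\alpha$. Starting from $m=10$, the first $2p$ values of $M_m$ are $15,19,23,27$ for $k=3$, and $12,14,18,20,24,28$ for $k=4$. These are at least the corresponding values of $A_m$. Both sequences obey the same recursion, since adding $5$ (for $k=3$) or $8$ (for $k=4$) gives a quantity that doubles when $m$ increases by $2p$. Hence $M_m\geq A_m$ for all $m$.

\medskip\noindent\textbf{Case 2.} $k\geq6$ and $L=2t$.

By \eqref{eq:parity}, $A_m=\min\{3b_t,\,2b_{t+1}-2\}$. So \eqref{eq:three} suffices, and we may assume that $v$ is unbalanced. If $y(B)\geq3$, then $|T|\geq1+3b_{t-1}+b_t\geq2+4b_{t-1}=2b_{t+1}-2$. If $y(B)=2$, then Lemma~\ref{lem:counting}(ii) gives $|T|\geq(b_{t+1}-1)+c_t$. By \eqref{eq:parity}, this equals $2b_{t+1}-2$ for even $t$ and is at least $3b_t$ for odd $t$.

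\medskip\noindent\textbf{Case 3.} $k\geq6$ and $L=2t+1$.

Here $A_m=2b_t+b_{t+1}=2+2b_{t-1}+2b_t$. So \eqref{eq:three} suffices, and we may assume that every central vertex is unbalanced. Let $e$ be the top edge of the $\beta$-branch at $v$, and let $z$ be the number of vertices at which a large branch hangs from $e$. Our longest path shows that $z\geq2$. Each of these vertices is central, so it carries exactly one large hanging branch, and this is a $t$-branch. All comparisons with $A_m$ below follow from \eqref{eq:ratio} and $b_t\geq6$.

If $z\geq4$, then $|T|\geq1+4b_t\geq A_m$. If $z=3$, then Lemma~\ref{lem:counting}(ii) gives
\[
|T|\geq1+3c_t=\min\{4+6b_{t-1},\ \tfrac92b_t-2\}\geq A_m.
\]
So let $z=2$, and let $C,C'$ be the two large hanging branches, with top edges $g,g'$. Their roots are unbalanced, so $y(C),y(C')\geq2$. Lemma~\ref{lem:branching}(c), applied to $g,e,g'$ with $d=5$, gives $y(C)+y(C')\geq k-1\geq5$. If this sum is at least six, then $|T|\geq3+6b_{t-1}\geq A_m$. We may therefore assume that $y(C)=2$ and $y(C')=3$.

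Suppose $t\geq5$. Each of the two roots of large children of $C$ carries either two such children, or a single one to which Lemma~\ref{lem:counting}(ii) applies. Either way these children have at least $c_{t-1}$ edges at each root, so
\[
|T|\geq3+3b_{t-1}+2c_{t-1}=\min\{1+3b_{t-1}+2b_t,\ 1+6b_{t-1}\}\geq A_m.
\]

Finally let $t=4$, so that $A_m=20$. Lemma~\ref{lem:branching}(c) applies to $g,e,g'$ with $d=6$, and shows that each of the five roots of large children carries a path of length three. With $g,e,g'$, these paths account for $18$ edges. If $|T|\leq19$, then one of $C,C'$, say $C^*$, has no further edge. Apply Lemma~\ref{lem:branching}(c) with $d=4$ to the first three edges of a longest path from the root of $C^*$. There are at most three exits in the first edge, none in the second, and one in the third. This contradicts $k-1\geq5$.
\end{proof}

\section{Future Work}

Two questions from \cite{EGKMS} are not settled here. The first is the value of $a^{(5)}_m$. For $k=5$, the count in Lemma~\ref{lem:counting}(ii) supplies only three branches at depth two, which is not enough to sustain the sequence $b_s$ used for $k\geq6$. The second is the conjecture that the upper bound in Theorem~\ref{thm:main} is always the exact saturation number.

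\end{document}
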